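\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\XX}{\mathscr{X}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\phi}{\varphi}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}

\title{Spatial adaptation and the role of depth\\ in Gaussian location-scale mixture priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
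\maketitle

\begin{abstract}
We study Gaussian kernel mixture priors in which every location has its own bandwidth, and the field of bandwidths is generated by another mixture of the same kind. Iteration gives a prior with $q$ Gaussian layers and no tuning parameters. We obtain upper and lower bounds for its posterior contraction rate at an arbitrary regression function. Over a Besov ball $B^s_{p,\infty}$ with $s>d/p$, the rate is $n^{-s_q/(2s_q+d)}$ up to logarithmic factors, where $s_q=\min\{s,\,q(s-d(1/p-1/2)_+)\}$, and this exponent is exact. So one layer has the rate of linear estimators, two layers adapt at the minimax rate for all $p\ge1$, and a random number of layers does so for all $p>0$. At a function with a jump, every additional layer improves the rate by a power of $n$. The Besov upper bounds also hold in density estimation and classification.
\end{abstract}

\section{Introduction}

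A prior on a function of $d$ variables can be built by adding up translates of a kernel with independent Gaussian weights. Such kernel mixtures, also called process convolutions, are common in spatial statistics \cite{Hig}. De Jonge and van Zanten \cite{JZ} showed that a Gaussian kernel, with an inverse gamma prior on a power of the bandwidth, gives the contraction rate $n^{-s/(2s+d)}$, up to a logarithmic factor, for H\"older functions of any unknown order $s$. Related results hold for rescaled Gaussian processes \cite{VZ09} and for mixture priors on densities \cite{Rou,KRV}.

These priors have a single bandwidth, which is a handicap if the function is smooth in some places and rough in others. The usual models for such behavior are the Besov spaces $B^s_{p,\infty}$ with $p<2$. Over these the minimax rate is still $n^{-s/(2s+d)}$, but linear estimators only attain the rate that belongs to the lower smoothness $s-d(1/p-1/2)$ \cite{DJ}. Kernel estimators recover the loss if the bandwidth is chosen locally \cite{LMS}. Gaussian priors share the limitation of linear estimators \cite{AW}, and a global hyperparameter does not make them locally adaptive \cite{RR}. Optimal Besov rates have been established for series priors with non-Gaussian coefficients; see, for example, \cite{AS,Gio,AC}.

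Users of Gaussian processes have long taken a different route. They let the length scale vary over space and model it by a second Gaussian process \cite{HSK,PS}. Iterating this idea gives one of the standard forms of a deep Gaussian process \cite{DGST}. We are not aware of any result showing that it improves a rate of contraction. The error bounds in \cite{OT} concern Sobolev functions. The contraction theory in \cite{FS,CR} concerns a different construction, the composition of processes, and truths that are compositions of H\"older functions. For kernel mixtures with independent scales, the bounds in \cite{CD,NB} are weaker than those for a common scale, while the mixtures of \cite{BRR} are designed for densities near a manifold. This leaves two basic questions. Can a Gaussian model for the bandwidth field deliver optimal spatial adaptation? And what is gained by each further layer?

We answer both for a natural extension of the prior of \cite{JZ}. Each layer is a Gaussian kernel mixture, whose bandwidth at the location $u$ is $(1+W(u)^2)^{-1/d}$, with $W$ the previous layer. With $q$ layers, the posterior contracts over a ball of $B^s_{p,\infty}$, $s>d/p$, at the rate $n^{-s_q/(2s_q+d)}$, up to logarithmic factors, where
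\begin{equation}\label{eq:sq}
s_q=\min\bigl\{s,\ q\bigl(s-d(1/p-1/2)_+\bigr)\bigr\}.
\end{equation}
The exponent cannot be improved. One layer therefore behaves as a linear estimator, and $q$ layers multiply the smoothness available to linear estimators by $q$, until the minimax rate is reached. Two layers suffice throughout the classical range $p\ge1$. No fixed depth suffices for all $p>0$, but a prior on the depth does. For a step function on the line the exact rates with $1,2,3,\ldots$ layers are $n^{-1/4},n^{-1/3},n^{-3/8},\ldots$. In \cite{DGST} it is shown that the layers of such hierarchies can form an ergodic Markov chain, which limits their effective depth under the prior. Our results show that a posterior can nevertheless profit from every layer.

These rates follow from a general theorem. It says that the functions the prior can produce with probability $e^{-N}$ are, up to logarithmic factors in $N$, those that are resolved by a mesh of $N$ cells obtained in $q$ rounds of local refinement. Because this description is two-sided, it bounds the posterior error from above and from below at any regression function and for any design.

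The main difficulty is to reproduce a given function by a mixture whose bandwidth varies over many orders of magnitude. For this we develop a variable-bandwidth version of the iterated bias correction of \cite{Rou,KRV,JZ}; see Lemma \ref{lem:repro}. Approximation by Gaussians of varying width was studied, with different methods and aims, in \cite{HR}. Our selection of cells for a Besov function is modeled on the level-by-level selection of coefficients in \cite{BM}. We have not tried to optimize the logarithmic factors, and we do not address computation or other links between the layers.

Section \ref{sec:main} contains the general theorem and its statistical consequences. The former is proved in Section \ref{sec:proof} and the latter in Section \ref{sec:stat}.

\subsection{Notation}

\begin{itemize}
\item $\TT=\RR^d/\ZZ^d$. Functions on $\TT$ are identified with periodic functions on $\RR^d$. For points of $\TT$, $|x-y|$ is the distance on the torus.
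\item $B(x,r)=\{z\in\CC^d:|z-x|<r\}$ is a \emph{complex} ball. The volume of a cube $I$ is $|I|$.
\item $\phi_\sigma(z)=(2\pi\sigma^2)^{-d/2}\exp(-\sum_lz_l^2/(2\sigma^2))$, $\phi=\phi_1$, and $\bar\phi_\sigma(z)=\sum_{m\in\ZZ^d}\phi_\sigma(z+m)$.
\item $\|\cdot\|_p$ is the $L^p(\TT)$-norm and $\cN(\delta,B,\|\cdot\|)$ is the $\delta$-covering number of a set $B$.
\item $B^s_{p,\infty}$, $0<p\le\infty$, is the Besov space on $\TT$; see \cite{ST}. It contains every $B^s_{p,r}$ and the H\"older space of order $s$.
\item $c$ and $C$ are positive constants that may change from line to line.
\end{itemize}

\section{Main results}\label{sec:main}

\subsection{General result for layered Gaussian mixtures}

Let $Z$ be standard normal and let $B_1,B_2,\ldots$ be Gaussian white noises on $\TT$, all independent. Set $W_0\equiv Z$ and, for $k\ge1$,
\begin{equation}\label{eq:W}
\sigma_k(u)=\bigl(1+W_{k-1}(u)^2\bigr)^{-1/d},\qquad
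W_k(x)=\int_\TT\bar\phi_{\sigma_k(u)}(x-u)\,dB_k(u).
\end{equation}
Given the earlier layers, $W_k$ is a centered Gaussian process with analytic paths. The prior of depth $q$ is the law of $W_q$. For $q=1$ this is the periodic version of the process of \cite{JZ}, with a Gaussian kernel, in the limit of an infinitely fine grid of locations. Its bandwidth satisfies $\sigma_1^{-d}=1+Z^2$, a shifted gamma variable, and \eqref{eq:W} repeats that choice locally. The torus only serves to remove boundary effects. The data will lie in $\XX=[a,b]^d$, $0<a<b<1$, so no periodicity is imposed on the truth.

We also consider the prior $W_Q$, where $Q$ is independent of everything else and
\begin{equation}\label{eq:Q}
\PP(Q=k)>0,\qquad \PP(Q>k)\le C\exp(-e^k),\qquad k=1,2,\ldots.
\end{equation}

The following classes describe what $q$ layers can do.

\begin{df}\label{df:A}
Let $\rho_0\equiv1$ on $\TT$. In round $k=1,\ldots,q$, choose a finite, possibly empty, family of \emph{refinements} $(c_i,\lambda_i)\in\TT\times[1,\infty)$ and put
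\[
\rho_k(x)=\min\Bigl\{\rho_{k-1}(x),\ \min_i\frac{\rho_{k-1}(c_i)+|x-c_i|}{\lambda_i}\Bigr\}.
\]
We call $\rho_q$ a \emph{resolution function} of depth $q$. Its \emph{cost} is the sum of $\lambda_i^d$ over all refinements in all rounds. For $N\ge3$, the class $\cA_q(N)$ consists of the functions $F:\TT\to\RR$ with $\|F\|_2^2\le N$ for which there is a resolution function $\rho$ of depth $q$ and cost at most $N$ such that, for every $x$, $F$ extends holomorphically to $B(x,\rho(x)/8)$ with modulus at most $N^{3q}$.
\end{df}

One should think of $\rho_k$ as the local width of a mesh. A refinement splits the cell at $c_i$ evenly into $\lambda_i^d$ cells and pays for each of them. The classes $\cA_q(N)$ increase with $q$ and $N$, and they are compact in $C(\TT)$ by Montel's theorem.

\begin{theorem}\label{thm:general}
There are constants $C$, depending only on $d$, and $C_q$, depending only on $d$ and $q$, such that for all $q\ge1$, $N\ge3$, $0<\delta\le1/2$, $t\ge q\vee3$ and $F\in\cA_q(N)$,
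\begin{align}
\log\cN\bigl(\delta,\cA_q(N),\|\cdot\|_\infty\bigr)&\le CN\bigl(q\log N+\log(1/\delta)\bigr)^{d+2},\label{eq:ent}\\
\PP\bigl(W_q\notin\cA_q(Cq^{2d+1}t\log^{2d}t)\bigr)&\le(2q+1)e^{-t},\label{eq:rem}\\
\PP\bigl(\|W_q-F\|_\infty\le\delta\bigr)&\ge\exp\bigl(-C_qN\log^{7d+2}(N/\delta)\bigr).\label{eq:mass}
\end{align}
\end{theorem}

These are the three inequalities that general contraction theorems require. The point is that the same classes appear in \eqref{eq:rem} and in \eqref{eq:mass}: the prior gives enough mass to every element of its sieve. This is the reason that the resulting rates are sharp. The origin of \eqref{eq:sq} can also be read off. With budget $N$, each round can shrink the volume of a cell by a factor $N$, so the finest cell has volume $N^{-q}$.

\subsection{Rates of contraction in three statistical settings}

\subsubsection{Regression with Gaussian errors}

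We observe $Y_i=\theta_0(x_i)+\eps_i$, $i=1,\ldots,n$, with fixed design points $x_i\in\XX$ and independent $N(0,\tau^2)$ errors of known variance. Write $\|f\|_n^2=n^{-1}\sum_if(x_i)^2$ and
\[
e_q(N)=\inf_{F\in\cA_q(N)}\|F-\theta_0\|_n .
\]
Posterior probabilities are denoted by $\Pi(\cdot\mid Y)$, and their convergence is in probability under $\theta_0$. In the next theorem the design and $\theta_0$ are arbitrary and may depend on $n$.

\begin{theorem}\label{thm:reg}
Fix $q\ge1$. Let $3\le N_n\le n$ satisfy $e_q(N_n)^2\le N_n/n$, and put $\bar N_n=N_n\log^{13d+8}n$. Under the prior $W_q$,
\[
\Pi\Bigl(\theta:\ e_q(\bar N_n)\le\|\theta-\theta_0\|_n\le\sqrt{\bar N_n/n}\ \Big|\ Y\Bigr)\to1 .
\]
The upper bound on $\|\theta-\theta_0\|_n$ also holds under the prior $W_Q$.
\end{theorem}

When $e_q$ decays like a power of $N$, the two bounds agree up to logarithmic factors. To compute the power we call the design \emph{regular} if, for constants not depending on $n$, every cube $I\subset\XX$ with $|I|\ge C/n$ contains between $cn|I|$ and $Cn|I|$ design points. An equispaced grid is an example.

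\begin{cor}\label{cor:besov}
Let the design be regular, let $0<p\le\infty$ and $s>d/p$, and let $s_q$ be given by \eqref{eq:sq}. Fix a ball centered at $0$ in $B^s_{p,\infty}$. There is a constant $\beta$ such that the following hold.
\begin{itemize}
\item[(i)] Under the prior $W_q$, uniformly over $\theta_0$ in the ball,
\[
\Pi\bigl(\|\theta-\theta_0\|_n\le n^{-s_q/(2s_q+d)}\log^\beta n\mid Y\bigr)\to1 .
\]
\item[(ii)] If $s_q<s$, there is a fixed $\theta_0$ in the ball such that, under the prior $W_q$,
\[
\Pi\bigl(\|\theta-\theta_0\|_n\ge n^{-s_q/(2s_q+d)}\log^{-\beta}n\mid Y\bigr)\to1 .
\]
\item[(iii)] Under the prior $W_Q$, statement (i) holds with $s$ in place of $s_q$.
\end{itemize}
\end{cor}

If $s_q=s$, the power of $n$ in (i) is the minimax one, so the exponent is exact in all cases. For $p\ge1$ the condition $s>d/p$ implies $s\ge d(2/p-1)$, which gives $s_2=s$. Thus the single prior $W_2$ adapts to all $p\ge1$ and $s>d/p$, whereas $W_1$ loses a power of $n$ whenever $p<2$. The case $p=\infty$ shows that nothing but logarithmic factors is lost on the H\"older classes of \cite{JZ}.

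Very simple functions already separate all depths.

\begin{cor}\label{cor:jump}
Let the design be regular and let $\theta_0$ be the indicator of a Lipschitz domain $G$ whose closure lies in the interior of $\XX$ (an interval if $d=1$). Put $\gamma_q=d^{-1}+d^{-2}+\cdots+d^{-q}$. Under the prior $W_q$, for some constant $\beta$,
\[
\Pi\bigl(\log^{-\beta}n\le n^{\gamma_q/(2+2\gamma_q)}\|\theta-\theta_0\|_n\le\log^\beta n\mid Y\bigr)\to1 .
\]
\end{cor}

For $d=1$ the exponents are $q/(2q+2)$ and tend to the parametric value $1/2$. For $d=2$ they are $1/6,\ 3/14,\ 7/30,\ldots$ and tend to $1/4$, the value for isotropic wavelet methods. Our kernels are isotropic, so smoothness of the boundary is not exploited.

\subsubsection{Density estimation}

Let $X_1,\ldots,X_n$ be a sample from $f_{w_0}$, where $f_w=e^w/\int_\XX e^w$ on $\XX$. We put the prior $W_q$ or $W_Q$ on $w$.

\begin{theorem}\label{thm:dens}
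Statements (i) and (iii) of Corollary \ref{cor:besov} hold for $w_0$ in the Besov ball, with $\|\theta-\theta_0\|_n$ replaced by the Hellinger distance between $f_w$ and $f_{w_0}$.
\end{theorem}

\subsubsection{Classification}

Let $(X_i,Y_i)$ be i.i.d., where $X_i$ has a law $\mu$ with a bounded density on $\XX$, $Y_i\in\{0,1\}$, and $\PP(Y_i=1\mid X_i=x)=\Psi(w_0(x))$ for the logistic function $\Psi$. We use the same priors on $w$.

\begin{theorem}\label{thm:class}
Statements (i) and (iii) of Corollary \ref{cor:besov} hold for $w_0$ in the Besov ball, with $\|\theta-\theta_0\|_n$ replaced by $\|\Psi(w)-\Psi(w_0)\|_{L^2(\mu)}$.
\end{theorem}

\section{Proof of Theorem \ref{thm:general}}\label{sec:proof}

Unless we say otherwise, constants in this section depend only on $d$. We first collect facts about analytic functions with a variable radius of analyticity, then study a single layer, and finally combine the layers.

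\subsection{Functions with a given resolution}

If $\rho$ is a resolution function of depth $q$ and cost at most $N\ge3$, then $\rho$ is $1$-Lipschitz and
\begin{equation}\label{eq:rho}
N^{-q/d}\le\rho\le1,\qquad \int_\TT\rho^{-d}\le CqN\log N .
\end{equation}
Indeed, $1\le\lambda_i\le N^{1/d}$, and a refinement in round $k$ adds at most $\lambda_i^d\int(\rho_{k-1}(c_i)+|x-c_i|)^{-d}dx\le C\lambda_i^dq\log N$ to the integral.

Now let $\rho:\TT\to(0,1]$ be any $1$-Lipschitz function. Let $\cH(\rho,A)$ be the set of real functions that extend holomorphically to every $B(x,\rho(x)/8)$ with modulus at most $A$. By Cauchy's estimates on complex lines through $x$, the Taylor polynomial $P$ at $x$ of degree $m-1$ of $F\in\cH(\rho,A)$ satisfies
\begin{equation}\label{eq:taylor}
|F-P|\le2^{1-m}A\quad\text{on }B(x,\rho(x)/16).
\end{equation}
Let $\cP(\rho)$ be the partition of $\TT$ into the maximal dyadic cubes $I$ whose center $x_I$ and side $h_I$ satisfy $h_I\le\rho(x_I)/(16\sqrt d)$. Every point of $I$ is within $\rho(x_I)/32$ of $x_I$. By maximality and the Lipschitz property, $ch_I\le\rho\le Ch_I$ on $I$. Hence $\#\cP(\rho)\le C\int\rho^{-d}$.

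For a polynomial $P$ of degree at most $m$ and a cube $I$ of side $h$, write $\|P\|_I=\sup_I|P|$. Markov's inequality states that
\begin{equation}\label{eq:markov}
\|\nabla P\|_I\le Cm^2h^{-1}\|P\|_I .
\end{equation}
It implies that $|P|\ge\|P\|_I/2$ on a subcube of side $ch/m^2$, and it can be iterated in Taylor's formula. This gives, for $x\in I$ and $z\in\CC^d$,
\begin{equation}\label{eq:nik}
\|P\|_I^2\le\frac{Cm^{2d}}{|I|}\int_IP^2,\qquad |P(z)|\le\|P\|_I\,e^{Cm^2|z-x|/h}.
\end{equation}

\begin{lem}\label{lem:poly}
Let $A\ge3$ and $0<\delta\le1/2$.
\begin{itemize}
\item[(i)] If $F\in\cH(\rho,A)$, $x\in I\in\cP(\rho)$ and $|z-x|\le c\rho(x)/\log^2A$, then
\[
|F(z)|^2\le\frac{C\log^{2d}A}{|I|}\int_I(1+F^2).
\]
\item[(ii)] The set $\cH(\rho,A)$ is covered by $\exp(C\,\#\cP(\rho)\log^{d+1}(A/\delta))$ uniform balls of radius $\delta$, which depend on $\rho$ only through $\cP(\rho)$.
\end{itemize}
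\end{lem}

\begin{proof}
For (i), apply \eqref{eq:taylor} at $x_I$ with $m$ of order $\log A$, so that the error is at most $1$, and use \eqref{eq:nik}. For (ii), take $m$ of order $\log(A/\delta)$. Then every $F\in\cH(\rho,A)$ is within $\delta/2$ of a piecewise polynomial on $\cP(\rho)$ of degree less than $m$ and uniform norm at most $2A$. These form a ball in a space of dimension $D\le m^d\#\cP(\rho)$, which is covered by $(12A/\delta)^D$ balls of radius $\delta/2$.
\end{proof}

\subsection{Properties of a single layer}

Fix a continuous function $\sigma:\TT\to(0,1]$ and a white noise $B$, and define
\[
U(x)=\int_\TT\bar\phi_{\sigma(u)}(x-u)\,dB(u),\qquad
S_\sigma w(x)=\int_\TT\bar\phi_{\sigma(u)}(x-u)w(u)\,du .
\]
The Fourier coefficients of $U$ have variances at most $\exp(-4\pi^2|m|^2\min\sigma^2)$, so $U$ extends to an entire function, given by the same formula. The reproducing kernel Hilbert space of $U$ contains $S_\sigma w$, with norm at most $\|w\|_2$.

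We need a bound on the kernel off the real axis. For $x,u\in\RR^d$ and $z\in\CC^d$, the real part of $\sum_l(z_l-u_l)^2$ is at least $|x-u|^2/2-|z-x|^2$. Therefore, for $h,\kappa>0$,
\begin{equation}\label{eq:kernel}
|\phi_h(z-u)|\le C_\kappa h^{-d}e^{-|x-u|^2/(8h^2)}\quad\text{if }|z-x|\le\frac{\kappa h+|x-u|}4 .
\end{equation}

\begin{lem}\label{lem:tail}
Let $\rho$ be $1$-Lipschitz with $0<\rho_{\min}\le\rho\le\sigma$, and let $t\ge1$. Each of the following events has probability at least $1-e^{-t}$:
\[
\text{\rm(a)}\ \ \|U\|_2^2\le\tfrac23\int_\TT\sigma^{-d}+Ct,\qquad\qquad
\text{\rm(b)}\ \ U\in\cH\bigl(\rho,\ C\sqrt t\,\rho_{\min}^{-2d}\bigr).
\]
\end{lem}

\begin{proof}
Let $G$ be a centered Gaussian element of a Hilbert space, with covariance operator of norm $v^2\le\EE\|G\|^2$. Gaussian concentration gives $\|G\|^2\le2\EE\|G\|^2+4v^2t$ with probability at least $1-e^{-t}$.

For (a), Parseval's identity gives, for $h\le1$,
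\[
\|\bar\phi_h\|_2^2=\Bigl(\sum_{m\in\ZZ}e^{-4\pi^2h^2m^2}\Bigr)^d\le\Bigl(1+\frac1{2\sqrt\pi h}\Bigr)^d\le\frac{h^{-d}}3+C .
\]
So $\EE\|U\|_2^2\le\frac13\int\sigma^{-d}+C$. Here $v$ is the operator norm of $S_\sigma$ on $L^2(\TT)$. The adjoint satisfies $|S_\sigma^*g|\le\sup_{h\le1}\phi_h*|g|$ pointwise. By the Hardy--Littlewood maximal theorem (\cite{Stein}, Chapters I and III), $v\le C$, whatever $\sigma$ is.

For (b), let $\Omega$ be the union of the balls $B(x,\rho(x)/4)$, $x\in[0,1]^d$. Since $\rho(x)\le\sigma(u)+|x-u|$ for all $u\in\RR^d$, \eqref{eq:kernel} shows that $|\bar\phi_{\sigma(u)}(z-u)|\le C\rho_{\min}^{-d}$ on $\Omega$. Hence $\int_\Omega|U|^2\le Ct\rho_{\min}^{-2d}$ with probability at least $1-e^{-t}$. For $z\in B(x,\rho(x)/8)$, the mean value inequality on $B(z,\rho(x)/8)\subset\Omega$ gives $|U(z)|^2\le C\rho_{\min}^{-2d}\int_\Omega|U|^2$.
\end{proof}

\begin{lem}\label{lem:ball}
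With $\rho$ as in Lemma \ref{lem:tail}, $w\in L^2(\TT)$ and $0<\delta\le1/2$,
\[
-\log\PP\bigl(\|U-S_\sigma w\|_\infty\le\delta\bigr)\le\frac{\|w\|_2^2}2+C\log^{d+1}\Bigl(\frac1{\delta\rho_{\min}}\Bigr)\int_\TT\rho^{-d}.
\]
\end{lem}

\begin{proof}
By the Cameron--Martin formula the probability is at least $e^{-\|w\|_2^2/2}\,\PP(\|U\|_\infty\le\delta)$; see \cite{VZ08b}. By Lemma \ref{lem:tail}(b) with $t=1$, $U$ lies in $\cH(\rho,C\rho_{\min}^{-2d})$ with probability at least $1/2$. Cover this set by $M$ balls of radius $\delta/2$ as in Lemma \ref{lem:poly}(ii). One of them has probability at least $1/(2M)$, and it is contained in a ball of radius $\delta$ around a continuous function. Anderson's inequality then gives $\PP(\|U\|_\infty\le\delta)\ge1/(2M)$.
\end{proof}

The next lemma shows that a mixture with slowly varying bandwidth reproduces, with exponential accuracy, any function that is analytic on a somewhat larger scale. Its proof is in the Appendix.

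\begin{lem}\label{lem:repro}
There is a constant $C_0$ with the following property. Let $K\ge C_0$ be an integer, and let $V:\TT\to\RR$ and $A:\TT\to[0,\infty)$. Suppose that for every $x$ the functions $\sigma$ and $V$ extend holomorphically to $B(x,C_0K^{3/2}\sigma(x))$, and that on this ball
\[
|\sigma(z)/\sigma(x)-1|\le1/10,\qquad |V(z)|\le A(x).
\]
Then $\sigma$ is $K^{-1/2}$-Lipschitz, and there is a continuous $w:\TT\to\RR$ with $|w|\le2A$ and
\[
\|S_\sigma w-V\|_\infty\le Ce^{-K/16}\,\|\sigma^{-d}\|_\infty\sup A .
\]
\end{lem}

\subsection{Proof of the three inequalities}

\subsubsection{The prior mass bound \eqref{eq:mass}}

Here constants may also depend on $q$. Let $\rho_0,\ldots,\rho_q$ be the functions that accompany $F\in\cA_q(N)$ in Definition \ref{df:A}, and put $L=\log(N/\delta)$. By decreasing $\delta$ we may assume that $L$ exceeds any given constant.

\emph{Step 1: targets for the hidden layers.} For a refinement $(c_i,\lambda_i)$ in round $j$, let $H_i=\rho_{j-1}(c_i)$ and
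\[
g_i(z)=\lambda_i^d\Bigl(H_i^2+\sum_{l=1}^d\sin^2\pi(z_l-c_{il})\Bigr)^{-d/2}.
\]
At a real point $x$ the expression in brackets is of order $(H_i+|x-c_i|)^2$. On $B(x,r)$, $r\le1$, it changes by at most $Cr(|x-c_i|+r)$. Moreover, $H_i+|x-c_i|\ge\rho_{j-1}(x)$. It follows that $g_i$ is holomorphic on $B(x,c\rho_{j-1}(x))$ and satisfies there
\begin{equation}\label{eq:rel}
|g_i(z)/g_i(x)-1|\le C|z-x|/\rho_{j-1}(x).
\end{equation}
Define $V_q=F$ and
\[
V_k=L^{3d}\Bigl(N+\sum_{i\text{ in rounds }2,\ldots,k+1}g_i\Bigr)^{1/2}\quad(0\le k<q),\qquad
\sigma_k^*=(1+V_{k-1}^2)^{-1/d}\quad(1\le k\le q).
\]
Note that $V_0$ is constant. Since $\rho_1\ge N^{-1/d}$, the definition of $\rho_k$ and the computation behind \eqref{eq:rho} give
\begin{equation}\label{eq:star}
\sigma_k^*\le CL^{-6}\rho_k,\qquad \int_\TT(\sigma_k^*)^{-d}\le CNL^{6d+1},\qquad \|(\sigma_k^*)^{-d}\|_\infty\le e^{CL}.
\end{equation}
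A relative bound such as \eqref{eq:rel} is inherited by positive combinations, and $\rho_j$ decreases with $j$. Hence $\sigma_k^*$, and also $V_k$ if $k<q$, are holomorphic on $B(x,c\rho_k(x))$ and differ there from their values at $x$ by a relative error of at most $C|z-x|/\rho_k(x)$.

\emph{Step 2: weights.} For $1\le k\le q$, apply Lemma \ref{lem:repro} to $\sigma_k^*$ and $V_k$ with $K=\lceil L^2\rceil$. By \eqref{eq:star}, the balls in that lemma have radius at most $C\rho_k(x)/L^3$, so the condition on $\sigma_k^*$ holds. For $k<q$ we can take $A=2V_k$. For $k=q$, Lemma \ref{lem:poly}(i) allows us to take $A(x)^2=CL^{2d}|I|^{-1}\int_I(1+F^2)$ for $x\in I\in\cP(\rho_q)$, and then $\int A^2\le CL^{2d}N$. In both cases we obtain $w_k$ with
\begin{equation}\label{eq:wk}
\|w_k\|_2^2\le CNL^{6d+1},\qquad\|w_k\|_\infty\le e^{CL},\qquad\|S_{\sigma_k^*}w_k-V_k\|_\infty\le e^{CL-L^2/16}.
\end{equation}
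The lemma also shows that $\sigma_k^*$ is $1$-Lipschitz.

\emph{Step 3: from one layer to the next.} Let $\delta_k=\delta e^{-D(q-k)L}$ for a large constant $D$, and condition on layers $W_0,\ldots,W_{k-1}$ with $\|W_{k-1}-V_{k-1}\|_\infty\le\delta_{k-1}$. The map $v\mapsto\log(1+v^2)$ is $1$-Lipschitz, so $|\log(\sigma_k/\sigma_k^*)|\le\delta_{k-1}$. In particular $\sigma_k\ge\sigma_k^*/2$. Since $|h\,\partial_h\bar\phi_h|\le Ch^{-d}$ for $h\le1$, \eqref{eq:star} and \eqref{eq:wk} give
\[
\|S_{\sigma_k}w_k-V_k\|_\infty\le e^{CL}\delta_{k-1}+e^{CL-L^2/16}\le\delta_k/2,
\]
if first $D$ and then $L$ are large enough. Lemma \ref{lem:ball}, with $\rho=\sigma_k^*/2$ and radius $\delta_k/2$, now shows that the conditional probability of $\|W_k-V_k\|_\infty\le\delta_k$ is at least $\exp(-CNL^{7d+2})$. The same lower bound holds for $\PP(|Z-V_0|\le\delta_0)$, because $V_0^2=NL^{6d}$. Multiplying these $q+1$ bounds proves \eqref{eq:mass}.

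\subsubsection{The remaining mass bound \eqref{eq:rem}}

Constants again depend only on $d$. Put $N=C_1q^{2d+1}t\log^{2d}t$, with $C_1$ to be chosen. We show by induction on $k\le q$ that, outside an event of probability $(2k+1)e^{-t}$, there is a resolution function $\rho_k$ of depth $k$ and cost at most $kN/q$ such that
\begin{equation}\label{eq:ind}
\|W_k\|_2^2\le C_2t,\qquad W_k\in\cH(\rho_k,N^{3q}),
\end{equation}
where $C_2$ does not depend on $k$ or $C_1$. For $k=0$ this holds on the event $Z^2\le2t$.

Suppose that \eqref{eq:ind} holds for some $k<q$. For $I\in\cP(\rho_k)$ let $a_I=\sup_I(1+W_k^2)$ and $\lambda_I=2\rho_k(x_I)a_I^{1/d}$. Let round $k+1$ consist of the pairs $(x_I,\lambda_I)$ with $\lambda_I\ge1$. For $u\in I$ we then have
\[
\rho_{k+1}(u)\le\frac{2\rho_k(x_I)}{\lambda_I}=a_I^{-1/d}\le\sigma_{k+1}(u).
\]
If $\lambda_I\ge1$, the first inequality follows from the definition of $\rho_{k+1}$, and otherwise from $\rho_{k+1}(u)\le\rho_k(u)\le2\rho_k(x_I)$. By Lemma \ref{lem:poly}(i), the cost of the round is at most
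\[
C\sum_I|I|a_I\le C(q\log N)^{2d}\int_\TT(1+W_k^2)\le C(q\log N)^{2d}t .
\]
As $q\le t$, this is at most $N/q$ if $C_1$ is large enough.

Now apply Lemma \ref{lem:tail} to $W_{k+1}$, conditionally on the earlier layers, with $\rho=\rho_{k+1}\ge N^{-q/d}$. Outside an event of probability $2e^{-t}$,
\[
\|W_{k+1}\|_2^2\le\tfrac23(1+C_2t)+Ct\le C_2t,\qquad W_{k+1}\in\cH\bigl(\rho_{k+1},C\sqrt t\,N^{2q}\bigr),
\]
if $C_2$ is large enough. For large $C_1$ we have $C\sqrt t\le N$ and $C_2t\le N$. This completes the induction, and \eqref{eq:ind} for $k=q$ implies $W_q\in\cA_q(N)$.

\subsubsection{The entropy bound \eqref{eq:ent}}

By \eqref{eq:rho}, every $F\in\cA_q(N)$ belongs to a set $\cH(\rho,N^{3q})$ with $\#\cP(\rho)\le M=CqN\log N$. A dyadic partition with at most $M$ cubes corresponds to a $2^d$-ary tree with at most $2M$ nodes, so there are at most $e^{CM}$ such partitions. Applying Lemma \ref{lem:poly}(ii) to each of them gives \eqref{eq:ent}. \qed

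\section{Proofs of the statistical results}\label{sec:stat}

Constants may now depend on all fixed quantities, but not on $n$ or on the position of the truth in the Besov ball.

\subsection{Proof of Theorem \ref{thm:reg}}

We use the standard contraction theorem for Gaussian regression \cite{GV07}, in the following form. There are constants $D$ and $M$, depending only on $\tau$, such that if $\eps_n\le\bar\eps_n$, $n\eps_n^2\to\infty$ and the sets $\Theta_n$ satisfy
\[
\Pi(\|\theta-\theta_0\|_n\le\eps_n)\ge e^{-n\eps_n^2},\qquad \Pi(\Theta_n^c)\le e^{-Dn\eps_n^2},\qquad \log\cN(\bar\eps_n,\Theta_n,\|\cdot\|_n)\le n\bar\eps_n^2,
\]
then $\Pi(\theta\in\Theta_n:\|\theta-\theta_0\|_n\le M\bar\eps_n\mid Y)\to1$.

Write $\ell=\log n$ and choose $F\in\cA_q(N_n)$ with $\|F-\theta_0\|_n^2\le N_n/n$. By \eqref{eq:mass} with $\delta=n^{-1/2}$, the first condition holds with $n\eps_n^2=CN_n\ell^{7d+2}$. This is also true for $W_Q$, since $\PP(Q=q)>0$.

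Let $t=2Dn\eps_n^2$. Put $q_n=q$ for the prior $W_q$, and $q_n=\lceil\log t\rceil$ for $W_Q$. By \eqref{eq:rem} and \eqref{eq:Q}, the second condition holds for large $n$ with $\Theta_n=\cA_{q_n}(CN_n\ell^{11d+3})$. By \eqref{eq:ent}, the third holds with $n\bar\eps_n^2=CN_n\ell^{13d+7}$. This proves the upper bound. Under the prior $W_q$ we have $\Theta_n\subset\cA_q(\bar N_n)$ for large $n$, and every element of this set is at distance at least $e_q(\bar N_n)$ from $\theta_0$. \qed

\subsection{Upper bounds for Besov functions and jumps}

\begin{lem}\label{lem:besov}
Let $\mu$ be a probability measure with $\mu(I)\le C(|I|\vee n^{-1})$ for all cubes $I$. Let $f$ belong to a fixed ball of $B^s_{p,\infty}$, $s>d/p$, and let $J\ge1$ be an integer with $2^{Jd}\le n$. Then there is an $F\in\cA_q(CJ^{1+d/2}2^{Jd})$ with $\|F\|_\infty\le C$ and
\[
\|F-f\|_{L^2(\mu)}\le C\bigl(J2^{-Js_q}+n^{-1/2}\bigr).
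\]
\end{lem}

\begin{proof}
Let $f=\sum_{j\ge0}f_j$ be the Littlewood--Paley decomposition. So $f_j$ is a trigonometric polynomial with frequencies $|m|\le2^{j+1}$, and $\|f_j\|_p\le C2^{-js}$. For the dyadic cubes $I$ of side $2^{-j}$ put $b_I=\sup_I|f_j|$. The Plancherel--P\'olya inequality (\cite{ST}, Chapter 3) bounds the $\ell^p$-norm of these numbers by $C2^{jd/p}\|f_j\|_p$, so
\begin{equation}\label{eq:pp}
\|(b_I)\|_{\ell^p}\le C2^{-j(s-d/p)}.
\end{equation}
In particular $\sum_j\|f_j\|_\infty\le C$. Since $f_j$ is of exponential type, we also have
\begin{equation}\label{eq:type}
|f_j(z)|\le\|f_j\|_\infty\exp(C2^j|\operatorname{Im}z|).
\end{equation}
In round $1$ we use a single refinement with $\lambda=(1+\sqrt d)2^J$, so that $\rho_1\le2^{-J}$. By \eqref{eq:type}, $\sum_{j\le J}f_j$ is then bounded by a constant on all the required balls.

If $p\ge2$, take $F=\sum_{j\le J}f_j$. By \eqref{eq:pp}, the error is at most
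\[
\sum_{j>J}\|f_j\|_{L^p(\mu)}\le C2^{-Jd/p}\sum_{j>J}2^{-j(s-d/p)}\le C2^{-Js}.
\]

Now let $p<2$ and put $\nu=1/p-1/2$. For $J<j\le qJ$ (there are no such $j$ if $q=1$) define
\[
\lambda_j=2^{(j-J)/(q-1)},\qquad K_j=\lceil2^{Jd}\lambda_j^{-d}\rceil .
\]
Retain the $K_j$ cubes of side $2^{-j}$ with the largest $b_I$. Let $E_j$ be the union of all cubes of this side within distance $R2^{-j}$ of a retained one, where $R=C\sqrt J$. Let $\chi_j=\phi_{2^{-j}}*1_{E_j}$. Then $0\le\chi_j\le1$, and $1-\chi_j\le2^{-Js}$ on the retained cubes if the constant in $R$ is large. We take
\[
F=\sum_{j\le J}f_j+\sum_{J<j\le qJ}\chi_jf_j .
\]

\emph{The error.} By \eqref{eq:pp}, the levels with $2^{jd}>n$ contribute at most $Cn^{-1/2}\sum_j2^{-j(s-d/p)}\le Cn^{-1/2}$. Consider the other levels. Those with $j>qJ$ contribute at most $C\sum_{j>qJ}2^{-j(s-d\nu)}\le C2^{-qJ(s-d\nu)}$. For $J<j\le qJ$, the $\ell^2$-norm of the discarded $b_I$ is at most $K_j^{-\nu}\|(b_I)\|_{\ell^p}$, so
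\[
\|(1-\chi_j)f_j\|_{L^2(\mu)}\le C2^{-j(s-d\nu)}(2^{Jd}\lambda_j^{-d})^{-\nu}+C2^{-Js}.
\]
The logarithm of the first term is affine in $j$. This term is of order $2^{-Js}$ at $j=J$ and of order $2^{-qJ(s-d\nu)}$ at $j=qJ$, so it is at most $C2^{-Js_q}$ in between. Summation gives the error bound.

\emph{The resolution function.} In each of the rounds $2,\ldots,q$, and for each $j$, refine by the factor $\lambda_j$ at the centers of the cubes that make up $E_j$. The total cost is at most $C2^{Jd}+C\sum_jR^dK_j\lambda_j^d\le CJ^{1+d/2}2^{Jd}$. At each of these centers, $\rho_q\le2^{-J}\lambda_j^{1-q}=2^{-j}$. Writing $h=2^{-j}$, we get $\rho_q(x)\le Ch+|x-u|$ for all $u\in E_j$. Let $\Delta=\dist(x,E_j)/h$ and $z\in B(x,\rho_q(x)/8)$. Then \eqref{eq:kernel} gives $|\chi_j(z)|\le Ce^{-\Delta^2/16}$, while \eqref{eq:type} gives $|f_j(z)|\le\|f_j\|_\infty e^{C(1+\Delta)}$. The product is at most $C\|f_j\|_\infty$. Hence $|F(z)|\le C$, and $F$ belongs to the stated class.
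\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:besov}(i) and (iii)]
The empirical measure of a regular design satisfies the condition on $\mu$. Choose $J$ such that $2^{Jd}$ is of order $n^{d/(2s_q+d)}$. Then Theorem \ref{thm:reg} applies with
\begin{equation}\label{eq:Nn}
N_n=Cn^{d/(2s_q+d)}\log^{d+2}n .
\end{equation}
For (iii), choose $q$ so large that $s_q=s$.
\end{proof}

\begin{proof}[Proof of the upper bound in Corollary \ref{cor:jump}]
Put $\gamma_0=0$, so that $d\gamma_k=1+\gamma_{k-1}$. Let $N=n^{1/(1+\gamma_q)}$ and $h_k=N^{-\gamma_k}$. In round $k$, refine by the factor $2h_{k-1}/h_k$ at the points of an $h_{k-1}$-net of $\partial G$ with at most $Ch_{k-1}^{1-d}$ elements. The round costs at most $Ch_{k-1}h_k^{-d}=CN$, and by induction $\rho_k\le h_k$ on $\partial G$.

Let $h=h_q$ and $F=\phi_h*1_G$. Up to its sign, $F(z)-1_G(x)$ is the integral of $\phi_h(z-u)$ over the $u$ on the other side of $\partial G$ from $x$. For these $u$ we have $\rho_q(x)\le h+|x-u|$. So \eqref{eq:kernel} gives
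\[
|F(z)-1_G(x)|\le C\exp\bigl(-\dist(x,\partial G)^2/(16h^2)\bigr),\qquad z\in B(x,\rho_q(x)/8).
\]
Thus $F\in\cA_q(CN)$. Since $(d-1)\gamma_q<1$, the number $h$ exceeds $n^{-1/d}$ by a power of $n$. The fraction of design points within distance $r\ge h$ of $\partial G$ is therefore at most $Cr$, and $\|F-1_G\|_n^2\le Ch=CN/n$. Theorem \ref{thm:reg} applies with $N_n=CN$.
\end{proof}

\subsection{Lower bounds}

By Theorem \ref{thm:reg} it remains to bound $e_q(\bar N_n)$ from below. The next lemma says that a function in $\cA_q(N)$ cannot follow a feature that is much narrower than its resolution.

\begin{lem}\label{lem:feature}
Let the design be regular and fix $\alpha,\kappa>0$. Let $F\in\cA_q(N)$, $N\le n$, have resolution function $\rho$. Let $h\le\rho(x)$, and suppose that the cube $I$ with center $x$ and side $h/(16\sqrt d)$ lies in $\XX$. Let $t\ge n^{-\alpha}$ and $n^{-1/d}\log n\le r\le h/\log^3n$. Suppose that $|\theta_0|\le t$ on $I$, and that the real ball of radius $r$ around $x$ contains two balls of radius $\kappa r$, with $\theta_0=0$ on the first and $\theta_0=t$ on the second. Then, for all $n$ beyond a constant,
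\[
\frac1n\sum_{x_i\in I}\bigl(F(x_i)-\theta_0(x_i)\bigr)^2\ge ct^2r^d .
\]
\end{lem}

\begin{proof}
By \eqref{eq:taylor} there is a polynomial $P$ of degree $m\le C\log n$ with $|F-P|\le t/8$ on $I$. If $\|P\|_I\ge4t$, then \eqref{eq:markov} shows that $|P|\ge2t$ on a subcube of side $ch/m^2\ge r$. On this subcube $|F-\theta_0|\ge t/2$. If $\|P\|_I<4t$, then \eqref{eq:markov} shows that $P$ oscillates by at most $Cm^2tr/h\le t/4$ on the ball of radius $r$ around $x$. So $F$ oscillates there by at most $t/2$, and $|F-\theta_0|\ge t/4$ on the whole of one of the two small balls. In either case the set found contains at least $cnr^d$ design points.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:besov}(ii)]
If $s_q<s$, then $p<2$ and $s_q=q(s-d/p+d/2)>qd/2$. Let $\psi:\RR^d\to[0,1]$ be smooth, with $\psi(x)=1$ for $|x|\le1/4$ and $\psi(x)=0$ for $|x|\ge1/2$. Let $y$ be the center of $\XX$, let $y_j=y+(1/j,0,\ldots,0)$, and put
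\[
\theta_0(x)=\eta\sum_{j\ge j_0}2^{-j(s-d/p)}\psi\bigl(2^j(x-y_j)\bigr).
\]
For large $j_0$ the supports lie in the interior of $\XX$, and the $j$th is at distance at least $c/j^2$ from the others. The series has one smooth atom per level. As $s>d(1/p-1)_+$, the atomic decomposition theorem needs no moment conditions and gives $\theta_0\in B^s_{p,\infty}$ (\cite{Tri}, Section 1.5). For small $\eta>0$, $\theta_0$ lies in the given ball.

Take $N_n$ as in \eqref{eq:Nn} and $h=\bar N_n^{-q/d}$. By \eqref{eq:rho}, $h\le\rho$ for every resolution function of depth $q$ and cost at most $\bar N_n$. Let $r=2^{-j}$ be the largest power of two not exceeding $h/\log^3n$. Since $qd/(2s_q+d)<1$, we have $r\ge n^{-1/d}\log n$ for large $n$, and the cube of side $h$ around $y_j$ meets only the $j$th support. Lemma \ref{lem:feature} with $x=y_j$ and $t=\eta r^{s-d/p}$ gives
\[
e_q(\bar N_n)\ge cr^{s-d/p+d/2}=cr^{s_q/q}\ge n^{-s_q/(2s_q+d)}\log^{-\beta}n . \qedhere
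\]
\end{proof}

\begin{proof}[Proof of the lower bound in Corollary \ref{cor:jump}]
Let $F\in\cA_q(\bar N_n)$, with associated functions $\rho_0,\ldots,\rho_q$. For a small constant $\eta$ put $h_k=(\eta/\bar N_n)^{\gamma_k}$, so that $h_k^d/h_{k-1}=\eta/\bar N_n$. Let $m$ be the surface measure on $\partial G$ (counting measure if $d=1$). It gives mass at most $Cr^{d-1}$ to any ball of radius $r$. We claim that $\rho_q\ge h_q$ on at least half of $\partial G$.

Suppose that $x\in\partial G$ has $\rho_{k-1}(x)\ge h_{k-1}$ but $\rho_k(x)<h_k$. Then some refinement $(c_i,\lambda_i)$ in round $k$ satisfies
\[
h_{k-1}\le\rho_{k-1}(x)\le\rho_{k-1}(c_i)+|x-c_i|<\lambda_ih_k .
\]
The points $x$ for which this holds with a given $i$ have measure at most
\[
C(\lambda_ih_k)^{d-1}\le C\lambda_i^dh_k^d/h_{k-1}=C\eta\lambda_i^d/\bar N_n .
\]
Summing over all refinements gives $m(\rho_q<h_q)\le C\eta$, which proves the claim for small $\eta$.

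We can therefore choose $ch_q^{1-d}$ points of $\partial G$, at mutual distances at least $h_q$, at which $\rho_q\ge h_q$. Because $G$ is a Lipschitz domain, Lemma \ref{lem:feature} applies at each of them with $h=h_q$, $t=1$ and $r=h_q/\log^3n$. The cubes are disjoint, so $e_q(\bar N_n)^2\ge ch_q\log^{-3d}n$. Finally, $h_q$ equals $n^{-\gamma_q/(1+\gamma_q)}$ up to a power of $\log n$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:dens} and \ref{thm:class}}

Theorem 2.1 of \cite{GV01} is the analog for i.i.d.\ data of the contraction theorem quoted above. It requires the same three conditions, with entropy and conclusion in the Hellinger distance, and with the prior mass condition imposed on the set where the first two moments of the log likelihood ratio are at most $\eps_n^2$.

Apply Lemma \ref{lem:besov} to $w_0$, with $J$ as before and with $\mu$ equal to Lebesgue measure or the law of the covariates. Every $w$ with $\|w-F\|_\infty\le n^{-1/2}$ is bounded by a constant, as is $w_0$. In both models the likelihood ratio is then bounded above and below, and its first two logarithmic moments are at most $C\|w-w_0\|_{L^2(\mu)}^2$. So \eqref{eq:mass} gives the prior mass condition. In both models the Hellinger distance between the laws indexed by $v$ and $w$ is at most $C\|v-w\|_\infty$ when $\|v-w\|_\infty\le1$; see Section 3 of \cite{VZ08a}. Hence the sets $\Theta_n$ from the proof of Theorem \ref{thm:reg} satisfy the other two conditions, with $N_n$ as in \eqref{eq:Nn}. In classification, the Hellinger distance bounds a multiple of $\|\Psi(w)-\Psi(w_0)\|_{L^2(\mu)}$ from above. \qed

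\appendix
\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:repro}]
Cauchy's estimate gives $|\nabla\sigma|\le1/(10C_0K^{3/2})$ on $\RR^d$, which implies the Lipschitz bound. Put $R=\sqrt K$. For continuous periodic $g$ define the truncated operator
\[
Tg(x)=\int_{|u-x|\le R\sigma(x)}\phi_{\sigma(u)}(x-u)g(u)\,du
=\int_{|y|\le R}\eta^d\phi(\eta y)\,g\bigl(x-\sigma(x)y\bigr)\,dy,
\]
where $\eta=\eta(x,y)=\sigma(x)/\sigma(x-\sigma(x)y)$. The second expression also makes sense for complex $x$. We show that $\mathrm{Id}-T$ halves the supremum norm on a complex ball, at the price of shrinking the ball slightly.

Fix $x_0\in\RR^d$, write $\sigma_0=\sigma(x_0)$ and $r=C_0K^{3/2}\sigma_0$, and let
\[
D_j=B\Bigl(x_0,\frac r2-\frac{jr}{4K}\Bigr),\qquad 0\le j\le K .
\]
Suppose that $j<K$ and that $g$ extends holomorphically to $D_j$ with modulus at most $M$. Let $z\in D_{j+1}$, and let $y\in\RR^d$ satisfy $|y|\le R$. If $C_0\ge9$, then $|\sigma(z)y|\le r/(8K)$. So the segment from $z$ to $z-\sigma(z)y$ stays at distance at least $r/(8K)$ from the complement of $D_j$, and $Tg$ extends holomorphically to $D_{j+1}$. Cauchy's estimates for $g$ on $D_j$ and for $\sigma$ on $B(x_0,r)$ give
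\[
|g(z-\sigma(z)y)-g(z)|\le\frac{C|y|M}{C_0\sqrt K},\qquad|\eta(z,y)-1|\le\frac{C|y|}{C_0K^{3/2}} .
\]
In particular $|\eta-1||y|^2\le C/C_0$, and therefore
\[
|\eta^d\phi(\eta y)-\phi(y)|\le\frac{C(|y|+|y|^3)}{C_0K^{3/2}}\,\phi(y).
\]
Now write
\begin{align*}
g(z)-Tg(z)={}&g(z)\int_{|y|>R}\phi(y)\,dy+\int_{|y|\le R}\phi(y)\bigl(g(z)-g(z-\sigma(z)y)\bigr)\,dy\\
&+\int_{|y|\le R}\bigl(\phi(y)-\eta^d\phi(\eta y)\bigr)g(z-\sigma(z)y)\,dy .
\end{align*}
Recall that $R^2=K\ge C_0$. If $C_0$ is large enough, each of the three terms has modulus at most $M/6$.

By induction, the continuous periodic function $(\mathrm{Id}-T)^jV$ extends holomorphically to $D_j$ with modulus at most $2^{-j}A(x_0)$, for $j\le K$. As $x_0$ is arbitrary, $|(\mathrm{Id}-T)^jV|\le2^{-j}A$ everywhere. The function
\[
w=\sum_{j=0}^{K-1}(\mathrm{Id}-T)^jV
\]
thus satisfies $|w|\le2A$ and $|Tw-V|=|(\mathrm{Id}-T)^KV|\le2^{-K}A$.

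It remains to remove the truncation. By periodicity, $S_\sigma w(x)=\int_{\RR^d}\phi_{\sigma(u)}(x-u)w(u)\,du$. If $|u-x|>R\sigma(x)$, the Lipschitz bound gives $\sigma(u)\le2|x-u|/R$. Together with $\sigma\le1$ this yields
\[
\phi_{\sigma(u)}(x-u)\le\|\sigma^{-d}\|_\infty\,e^{-R^2/16}e^{-|x-u|^2/4}.
\]
Integration over $u$ shows that $\|S_\sigma w-Tw\|_\infty\le Ce^{-K/16}\|\sigma^{-d}\|_\infty\sup A$, which completes the proof.
\end{proof}

\end{document}
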